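# Matrix subadditivity for positive linear maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Phi$ be a positive linear map from a matrix algebra to $\mathbb M_m$. We show that
$$\|\,f(|\Phi(N)|)\,\|\le\|\,\Phi(f(|N|))\,\|$$
holds for all normal $N$, all non-negative concave $f$ and all symmetric norms if and only if $\operatorname{Tr}\Phi(I)\ge m$ and $\operatorname{rank}\Phi(P)\le\operatorname{Tr}\Phi(P)$ for every rank one projection $P$. This solves a problem raised by Bourin in 2009. The solution comes from a principle which reduces such inequalities, for any positive map and any fixed $f$, to traces and rank one matrices. We also remove the normality assumption. For instance, arbitrary matrices satisfy
$$\Big\|\,f\Big(\Big|\sum A_i\Big|\Big)\Big\|^2\le\Big\|\sum f(|A_i|)\Big\|\;\Big\|\sum f(|A_i^*|)\Big\|.$$
For the conditional expectation onto a subfactor, the best constant in the first inequality is the Jones index.

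Mathematics Subject Classification: 15A60, 47A30, 47A60, 46L37.

## 1. Known results for sums and congruences

A norm on the $m$-by-$m$ matrices $\mathbb M_m$ is symmetric if it is unchanged under left and right multiplication by unitaries. We write $\mathcal C$ for the set of concave functions $f:[0,\infty)\to[0,\infty)$, and $\mathcal C_0$ for those with $f(0)=0$. These functions are non-decreasing and subadditive.

Subadditivity was carried over to matrices by Rotfel'd [Ro] for the trace, and by Ando and Zhan [AZ] for operator concave functions. After Kosem's work on convex functions [Ko], Bourin and Uchiyama [BU] obtained the general statement.

**Theorem 1.1.** *If $A,B\ge0$ and $f\in\mathcal C$, then every symmetric norm satisfies*
$$\|f(A+B)\|\le\|f(A)+f(B)\|.$$

Bourin and Lee [BL1] inserted expansive matrices, that is, square matrices with $Z^*Z\ge I$. Bourin [Bo, Theorem 3.3] then passed from positive to normal matrices.

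**Theorem 1.2.** *If the $A_i$ are normal, the $Z_i$ are expansive and $f\in\mathcal C$, then every symmetric norm satisfies*
$$\Big\|f\Big(\Big|\sum Z_i^*A_iZ_i\Big|\Big)\Big\|\le\Big\|\sum Z_i^*f(|A_i|)Z_i\Big\|.$$

Right after this theorem, he asked for its natural scope.

**Bourin's Problem.** *Which positive linear maps $\Phi$ between matrix algebras satisfy*
$$\|f(|\Phi(N)|)\|\le\|\Phi(f(|N|))\| \tag{1}$$
*for every normal $N$, every $f\in\mathcal C$ and every symmetric norm?*

When $\Phi(I)\le I$ and $N\ge0$, Jensen's inequality goes in the opposite direction; see [AMS]. One might therefore guess that the answer is $\Phi(I)\ge I$. This condition is not sufficient. Let $\Phi$ take the diagonal part in $\mathbb M_2$, let all the entries of $N$ be $1/2$, and let $f(t)=\sqrt t$. For the trace norm, the two sides of (1) are then $\sqrt2$ and $1$. Nor is the condition necessary: we will see that (1) holds for the map $z\mapsto\operatorname{diag}(3z/2,\,z/2)$ on $\mathbb C$.

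Later work has mostly concerned sums. For non-normal $A_i$, Lee [Le] compared $f(|\sum A_i|)$ with $\sum f(|A_i|)$, which costs a constant. Li [Li] recently showed that, for Schatten norms, the worst case is $f(t)=t$. Versions with unitary orbits are discussed in [AL] and [BZ], and the moduli $|\Phi(N)|$ and $\Phi(|N|)$ are compared in [BL2]. To our knowledge, the problem above has remained open.

Section 2 solves it, and finds the optimal substitute for (1) when (1) fails. Section 3 treats non-normal matrices, and Section 4 treats finite von Neumann algebras. The proofs do not use Theorems 1.1 and 1.2, which come out as special cases.

## 2. Subadditivity results for positive linear maps

Let $\mathcal A=\mathbb M_{n_1}\oplus\cdots\oplus\mathbb M_{n_q}$, viewed as an algebra of block diagonal matrices, and let $\mathcal P$ be its set of rank one projections. Let $\Phi:\mathcal A\to\mathbb M_m$ be a non-zero positive linear map. Denote by $\Phi_j$ its restriction to the $j$-th summand, and by $\Phi_j^*$ the adjoint of $\Phi_j$ for the trace. Put
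$$r_j=\max\{\operatorname{rank}\Phi_j(xx^*):x\in\mathbb C^{n_j}\}.$$

**Theorem 2.1.** *The following conditions are equivalent.*

(i) *Inequality (1) holds for all normal $N\in\mathcal A$, all $f\in\mathcal C$ and all symmetric norms.*

(ii) *$\operatorname{Tr}\Phi(I)\ge m$, and*
$$\operatorname{rank}\Phi(P)\le\operatorname{Tr}\Phi(P)\qquad\text{for all }P\in\mathcal P. \tag{2}$$

(iii) *$\operatorname{Tr}\Phi(I)\ge m$, and $\Phi_j^*(I)\ge r_jI$ for $j=1,\dots,q$.*

*The same equivalences hold with $\mathcal C_0$ in place of $\mathcal C$ if the condition $\operatorname{Tr}\Phi(I)\ge m$ is deleted.*

In Theorem 1.2 we have $\Phi_j(X)=Z_j^*XZ_j$, so that $r_j=1$ and $\Phi_j^*(I)=Z_jZ_j^*\ge I$. Thus expansivity is the case $r_j=1$ of condition (iii).

Condition (2) recalls Fillmore's theorem [Fi]: a positive matrix is a sum of projections exactly when its trace is an integer not smaller than its rank.

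Theorem 2.1 also measures the failure of (1) for all other maps.

**Corollary 2.2.** *The least $C\le\infty$ such that*
$$\|f(|\Phi(N)|)\|\le C\,\|\Phi(f(|N|))\|$$
*for all normal $N$, all $f\in\mathcal C$ and all symmetric norms is*
$$C=\max\Big\{1,\ \frac m{\operatorname{Tr}\Phi(I)},\ \max_{\Phi_j\ne0}\frac{r_j}{\lambda_{\min}(\Phi_j^*(I))}\Big\}.$$

For example, the partial trace $\mathbb M_d\otimes\mathbb M_n\to\mathbb M_n$ has $C=\min\{d,n\}$.

These statements rest on the next theorem, which deals with one function at a time and assumes only that $\Phi$ is positive.

**Theorem 2.3 (rank one principle).** *Let $g:[0,\infty)\to[0,\infty)$ be any function with $g(0)=0$.*

(a) *Let $f\in\mathcal C_0$. Then*
$$\|f(|\Phi(N)|)\|\le\|\Phi(g(|N|))\|$$
*for all normal $N$ and all symmetric norms if and only if*
$$\operatorname{Tr}f(t\Phi(P))\le g(t)\operatorname{Tr}\Phi(P)\qquad\text{for all }t>0,\ P\in\mathcal P. \tag{3}$$

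(b) *Let $f:[0,\infty)\to[0,\infty)$ be convex with $f(0)=0$. Then*
$$\|f(\Phi(A))\|\ge\|\Phi(g(A))\|$$
*for all $A\ge0$ and all symmetric norms if and only if the reverse of (3) holds. With $g=f$, this is the case for every such $f$ if and only if (2) holds.*

Taking for $f$ a power and for $g$ a multiple of $f$ gives sharp reverse Jensen inequalities. Their constants do not depend on the spectrum of the matrix.

**Corollary 2.4.** *Put $\gamma_p(P)=\operatorname{Tr}\Phi(P)^p/\operatorname{Tr}\Phi(P)$ for $P\in\mathcal P$ with $\Phi(P)\ne0$. For normal $N$, for $A\ge0$ and for all symmetric norms,*
$$\|\,|\Phi(N)|^p\|\le\Big(\sup_P\gamma_p(P)\Big)\,\|\Phi(|N|^p)\|\qquad(0<p\le1),$$
$$\|\Phi(A)^p\|\ge\Big(\inf_P\gamma_p(P)\Big)\,\|\Phi(A^p)\|\qquad(p\ge1).$$
*Both constants are best possible. If the supremum is infinite, no finite constant works.*

Applications to Schur products and congruences come at the end of the section. We now prepare the proofs.

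Eigenvalues $\lambda_j(\cdot)$ are listed in decreasing order, and $\|X\|_{(k)}=\sum_{j\le k}\lambda_j(|X|)$. For $A,B\ge0$, we write $A\prec_wB$ if $\|A\|_{(k)}\le\|B\|_{(k)}$ for all $k$. We use two standard facts [Bh].

**Ky Fan Principles.** *Let $A,B\ge0$. Then $A\prec_wB$ if and only if $\|A\|\le\|B\|$ for every symmetric norm. Moreover, $\|B\|_{(k)}$ is the maximum of $\operatorname{Tr}WB$ over $0\le W\le I$ with $\operatorname{Tr}W=k$, and this maximum is attained at a projection.*

**Lemma 1.** *Let $f:[0,\infty)\to\mathbb R$ be concave with $f(0)=0$, and put $h(t)=f(t)/t$ for $t>0$.*

(a) *If $0\le A\le S$ and $S$ is invertible, then $\operatorname{Tr}Ah(S)\le\operatorname{Tr}f(A)$.*

(b) *If $A\ge0$ and $\operatorname{rank}A\le\operatorname{Tr}A$, then $\operatorname{Tr}f(tA)\le f(t)\operatorname{Tr}A$ for all $t>0$.*

**Proof.** (a) Let $v$ be a unit eigenvector of $A$ with eigenvalue $a>0$. From $avv^*\le S$ we get $a\langle v,S^{-1}v\rangle\le1$. Choose a supporting line $f(t)\le\alpha t+\beta$ with equality at $t=a$. Then $\beta\ge f(0)=0$ and $h(S)\le\alpha I+\beta S^{-1}$. Hence
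$$a\langle v,h(S)v\rangle\le\alpha a+\beta=f(a).$$
Sum over an orthonormal eigenbasis of the range of $A$.

(b) We may assume $r=\operatorname{rank}A>0$. Put $\theta=\operatorname{Tr}A/r\ge1$. Concavity gives $\operatorname{Tr}f(tA)\le rf(\theta t)$. Since $h$ is non-increasing, $f(\theta t)\le\theta f(t)$. $\Box$

The next lemma is the key step. On its right-hand side, the function is replaced by one scalar for each summand. Factoring $f(S)$ as $h(S)\sum A_i$ and testing against the top eigenvectors of $S$, with a Chebyshev type inequality, is an idea from the treatment of operator concave functions in [BU]; see also the dominated majorization of [AA]. Here Lemma 1 and the scalar Chebyshev inequality make operator concavity unnecessary.

**Lemma 2.** *Let $A_1,\dots,A_p\ge0$, let $S=\sum A_i$, and let $c_1,\dots,c_p\ge0$.*

(a) *If $f\in\mathcal C_0$ and $\operatorname{Tr}f(A_i)\le c_i\operatorname{Tr}A_i$ for all $i$, then $f(S)\prec_w\sum c_iA_i$.*

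(b) *If $f\ge0$ is convex, $f(0)=0$ and $\operatorname{Tr}f(A_i)\ge c_i\operatorname{Tr}A_i$ for all $i$, then $\sum c_iA_i\prec_wf(S)$.*

**Proof.** Discard the zero summands. All the matrices involved vanish on the kernel of $S$, so we may assume that $S$ is invertible. Put $h(t)=f(t)/t$ and define states
$$\varphi_i(X)=\frac{\operatorname{Tr}A_iX}{\operatorname{Tr}A_i}.$$

(a) Fix $k$ and put $s=\lambda_k(S)$. Define a function $w$ by $w=0$ on $[0,s)$ and $w=1$ on $(s,\infty)$, and choose $w(s)\in[0,1]$ so that $\operatorname{Tr}w(S)=k$. As $f$ is non-decreasing,
$$\|f(S)\|_{(k)}=\operatorname{Tr}w(S)f(S)=\sum_i(\operatorname{Tr}A_i)\,\varphi_i\big(w(S)h(S)\big).$$
Each $\varphi_i$ induces a probability measure on the spectrum of $S$, where $w$ is non-decreasing and $h$ is non-increasing. Chebyshev's inequality and Lemma 1(a) give
$$\varphi_i\big(w(S)h(S)\big)\le\varphi_i(w(S))\,\varphi_i(h(S))\le c_i\,\varphi_i(w(S)).$$
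Therefore
$$\|f(S)\|_{(k)}\le\operatorname{Tr}\Big(w(S)\sum c_iA_i\Big)\le\Big\|\sum c_iA_i\Big\|_{(k)}.$$

(b) Lemma 1(a), applied to $-f$, gives $c_i\le\varphi_i(h(S))$. Take an orthonormal eigenbasis of $S$, ordered by decreasing eigenvalues, and let $F_l$ be the projection onto the span of its first $l$ vectors. Now $h$ is non-negative and non-decreasing, so $h(S)=\sum_l\alpha_lF_l$ with $\alpha_l\ge0$.

Let $E$ be a projection of rank $k$. Since $\varphi_i(F_l)$ and $\varphi_i(E)$ lie in $[0,1]$,
$$\sum_i(\operatorname{Tr}A_i)\,\varphi_i(F_l)\,\varphi_i(E)\le\min\{\operatorname{Tr}F_lS,\ \operatorname{Tr}ES\}\le\sum_{j\le\min\{k,l\}}\lambda_j(S).$$
Multiplying by $\alpha_l$ and summing over $l$, we get
$$\operatorname{Tr}\Big(E\sum c_iA_i\Big)\le\sum_{j\le k}\lambda_j(S)\,h(\lambda_j(S))=\|f(S)\|_{(k)}.$$
It remains to maximize over $E$. $\Box$

The following facts are well known; the first is due to Tao [Ta].

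**Lemma 3.** *Let $H=\begin{pmatrix}A&T\\T^*&B\end{pmatrix}\ge0$ have blocks in $\mathbb M_m$. For $j,k\le m$,*
$$2\lambda_j(|T|)\le\lambda_j(H)\qquad\text{and}\qquad\|H\|_{(k)}\le\|A\|_{(k)}+\|B\|_{(k)}.$$

**Proof.** Put $\tilde T=\begin{pmatrix}0&T\\T^*&0\end{pmatrix}$ and $J=I\oplus(-I)$. Then $H-2\tilde T=JHJ\ge0$, and the $m$ largest eigenvalues of $\tilde T$ are those of $|T|$. This gives the first inequality.

For the second, write
$$H=H^{1/2}(I\oplus0)H^{1/2}+H^{1/2}(0\oplus I)H^{1/2}.$$
The two terms have the same non-zero eigenvalues as $A$ and $B$ respectively. $\Box$

The last lemma handles the value $f(0)$. We state it in a form that will also serve in Section 3. Given finitely many $\alpha_l,\beta_l\ge0$ with $\sum_l(\alpha_l+\beta_l)\ge1$, put
$$R_k(f,X)=\sum_l\big\|\Phi\big(\alpha_lf(|X^*|)+\beta_lf(|X|)\big)\big\|_{(k)}.$$

**Lemma 4.** *Assume $\operatorname{Tr}\Phi(I)\ge m$. Let $\mathcal X$ be either $\mathcal A$ or the set of its normal elements. If*
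$$\|f(|\Phi(X)|)\|_{(k)}\le R_k(f,X)\qquad(X\in\mathcal X,\ 1\le k\le m) \tag{4}$$
*holds for all $f\in\mathcal C_0$, then it holds for all $f\in\mathcal C$.*

**Proof.** Fix $X\in\mathcal X$ and $f\in\mathcal C$. Only finitely many values of $f$ occur in (4). After interpolating linearly near $0$, we may therefore assume that $f$ is continuous.

Let $\mathcal K$ be the range of $\Phi(I)$ and put $d=\dim\mathcal K$. By positivity, every $\Phi(Y)$ maps into $\mathcal K$ and vanishes on $\mathcal K^\perp$.

Suppose $k\le d$. Put $X_\varepsilon=X+\varepsilon I\in\mathcal X$. For all but finitely many $\varepsilon$, the matrix $\Phi(X_\varepsilon)$ is invertible on $\mathcal K$. Its $d$ largest singular values are then at least some $\delta>0$. The function
$$f_\delta(t)=\min\{f(t),\ tf(\delta)/\delta\} \tag{5}$$
belongs to $\mathcal C_0$, is at most $f$, and equals $f$ on $[\delta,\infty)$. Hence
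$$\|f(|\Phi(X_\varepsilon)|)\|_{(k)}=\|f_\delta(|\Phi(X_\varepsilon)|)\|_{(k)}\le R_k(f_\delta,X_\varepsilon)\le R_k(f,X_\varepsilon).$$
Letting $\varepsilon\to0$ gives (4).

Suppose $k>d$. Then $R_k=R_m$ is a sum of traces. Write $f=c+f_0$ with $c=f(0)$ and $f_0\in\mathcal C_0$. We obtain
$$\|f(|\Phi(X)|)\|_{(k)}\le cm+\operatorname{Tr}f_0(|\Phi(X)|)\le c\operatorname{Tr}\Phi(I)+R_m(f_0,X)\le R_m(f,X).\qquad\Box$$

**Proof of Theorem 2.3.** In both parts, necessity follows by taking the matrix $tP$ and the trace norm.

(a) Assume (3). Write $N=\sum t_i\zeta_iP_i$, where $t_i>0$, $|\zeta_i|=1$, and the $P_i\in\mathcal P$ are mutually orthogonal. Put
$$H_i=\frac12\begin{pmatrix}\Phi(P_i)&\zeta_i\Phi(P_i)\\ \bar\zeta_i\Phi(P_i)&\Phi(P_i)\end{pmatrix},\qquad H=\sum t_iH_i=\frac12\begin{pmatrix}\Phi(|N|)&\Phi(N)\\ \Phi(N)^*&\Phi(|N|)\end{pmatrix}.$$
Each $H_i$ is unitarily equivalent to $\Phi(P_i)\oplus0$. By (3), Lemma 2(a) applies to the summands $t_iH_i$ with $c_i=g(t_i)/t_i$. Using Lemma 3 before and after it, we get
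$$\|f(|\Phi(N)|)\|_{(k)}\le\|f(H)\|_{(k)}\le\Big\|\sum g(t_i)H_i\Big\|_{(k)}\le\|\Phi(g(|N|))\|_{(k)}.$$
The last step holds because both diagonal blocks of $\sum g(t_i)H_i$ equal $\frac12\Phi(g(|N|))$. The Ky Fan Principles conclude.

(b) Assume the reverse of (3). Write $A=\sum t_iP_i$ in the same way, and apply Lemma 2(b) to the summands $t_i\Phi(P_i)$ with $c_i=g(t_i)/t_i$.

If (2) holds, Lemma 1(b) for $-f$ gives the reverse of (3) with $g=f$. Conversely, take $g(t)=f(t)=\max\{t-1,0\}$. For large $t$, the reverse of (3) reads
$$t\operatorname{Tr}\Phi(P)-\operatorname{rank}\Phi(P)\ge(t-1)\operatorname{Tr}\Phi(P),$$
which is (2). $\Box$

**Proof of Theorem 2.1.** Assume (i) and use the trace norm. The choice $f=1$ gives $m\le\operatorname{Tr}\Phi(I)$. The choice $f(t)=\min\{t,1\}$ and $N=sP$ gives (2) as $s\to\infty$.

Conversely, (2) and Lemma 1(b) give (3) with $g=f$ for every $f\in\mathcal C_0$. So (1) holds for $f\in\mathcal C_0$ by Theorem 2.3. If also $\operatorname{Tr}\Phi(I)\ge m$, Lemma 4 extends it to $\mathcal C$.

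Finally, (2) says that
$$\operatorname{rank}\Phi_j(xx^*)\le\langle x,\Phi_j^*(I)x\rangle$$
for all $j$ and all unit vectors $x\in\mathbb C^{n_j}$. This certainly holds if $\Phi_j^*(I)\ge r_jI$ for all $j$. For the converse we may assume $r_j>0$. Some $r_j$-by-$r_j$ minor of $\Phi_j(xx^*)$ is a non-zero polynomial in the real coordinates of $x$. Hence the rank equals $r_j$ on a dense set of unit vectors, and $\Phi_j^*(I)\ge r_jI$ follows by continuity. $\Box$

**Proof of Corollary 2.2.** Suppose that a finite constant $C$ works. The choice $f(t)=t$, $N=I$ gives $C\ge1$. The two test functions used above show that $C\Phi$ satisfies (ii), hence (iii). So $C$ is at least the stated maximum.

Conversely, let $C$ be this maximum and suppose it is finite. Then $C\Phi$ satisfies (1), and $f(|\Phi(N)|)\le f(|C\Phi(N)|)$. $\Box$

We turn to applications. The first settles the case of the Schur product $\circ$.

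**Corollary 2.5.** *Let $Z=[z_{ij}]\ge0$ be non-zero. The inequality*
$$\|f(|Z\circ N|)\|\le\|Z\circ f(|N|)\|$$
*holds for all normal $N$, all $f\in\mathcal C$ and all symmetric norms if and only if $z_{ii}\ge\operatorname{rank}Z$ for every $i$.*

**Proof.** Let $\Phi(X)=Z\circ X$. Then $\Phi(xx^*)=DZD^*$ with $D=\operatorname{diag}(x)$, so $r_1=\operatorname{rank}Z$. Also $\Phi^*(I)=\operatorname{diag}(z_{ii})$. The trace condition in (iii) follows from $z_{ii}\ge1$. $\Box$

The second shows that expansivity is needed only on average.

**Corollary 2.6.** *Let $Z_1,\dots,Z_p\in\mathbb M_n$ satisfy $\frac1p\sum Z_iZ_i^*\ge I$. For normal $N$, $f\in\mathcal C$ and all symmetric norms,*
$$\Big\|f\Big(\Big|\sum Z_i^*NZ_i\Big|\Big)\Big\|\le\Big\|\sum Z_i^*f(|N|)Z_i\Big\|.$$

**Proof.** For $\Phi(X)=\sum Z_i^*XZ_i$ we have $r_1\le p$, $\Phi^*(I)\ge pI$ and $\operatorname{Tr}\Phi(I)\ge pn$. $\Box$

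Even among completely positive maps, the class in Theorem 2.1 is larger than that of sums of expansive congruences. On $\mathbb M_3$, with matrix units $E_{ij}$, consider
$$\Gamma(X)=(\operatorname{Tr}X)I-X^{T}=\sum_{i<j}(E_{ij}-E_{ji})^*X(E_{ij}-E_{ji}).$$
It sends rank one projections to rank two projections, so it satisfies (ii). On the other hand, $\Gamma(xx^*)\bar x=0$ for all $x$. In any representation $\Gamma(X)=\sum Z_i^*XZ_i$ we thus have $x^*Z_i\bar x=0$ for all $x$. Every $Z_i$ is then antisymmetric of order three, and therefore singular.

## 3. Subadditivity results for arbitrary operators

Without normality, Theorem 1.2 fails already for a sum of two matrices. It is restored, with no constant, by using both moduli $|X|$ and $|X^*|$. Recall that $\Phi$ is 2-positive if applying it entrywise preserves the positivity of two-by-two block matrices.

**Theorem 3.1.** *Let $\Phi$ satisfy the conditions of Theorem 2.1, let $X\in\mathcal A$ be arbitrary and let $f\in\mathcal C$. For all symmetric norms,*
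$$\|f(|\Phi(X)|)\|\le\big\|\Phi\big(f(|X|)+f(|X^*|)\big)\big\|. \tag{6}$$
*If $\Phi$ is moreover 2-positive, then*
$$\|f(|\Phi(X)|)\|^2\le\|\Phi(f(|X|))\|\;\|\Phi(f(|X^*|))\|. \tag{7}$$

For normal $X$, (7) reduces to (1). Hence, among 2-positive maps, the conditions of Theorem 2.1 also characterize (7). The maps of Theorem 1.2 are completely positive, so we get the following statement.

**Corollary 3.2.** *Let the $A_i\in\mathbb M_n$ be arbitrary, let the $Z_i$ be expansive and let $f\in\mathcal C$. For all symmetric norms,*
$$\Big\|f\Big(\Big|\sum Z_i^*A_iZ_i\Big|\Big)\Big\|^2\le\Big\|\sum Z_i^*f(|A_i|)Z_i\Big\|\;\Big\|\sum Z_i^*f(|A_i^*|)Z_i\Big\|.$$

The obstacle in proving Theorem 3.1 is that the natural positive block matrices may have twice the rank allowed by Lemma 1(b). The following factorization removes it.

**Lemma 5.** *Let $\begin{pmatrix}A&T\\T^*&B\end{pmatrix}\ge0$, where $A,B\in\mathbb M_m$ have rank at most $\rho$. There exist $m$-by-$\rho$ matrices $Y,Z$ and a diagonal matrix $0\le D\le I$ such that*
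$$A=YY^*,\qquad B=ZZ^*,\qquad T=YDZ^*.$$

**Proof.** Write $A=Y_0Y_0^*$ and $B=Z_0Z_0^*$, where $Y_0$ and $Z_0$ have $\rho$ columns. Positivity gives $T=A^{1/2}K_0B^{1/2}$ with a contraction $K_0$. By polar decomposition, $T=Y_0KZ_0^*$ with a contraction $K\in\mathbb M_\rho$. Take a singular value decomposition $K=UDV^*$, and put $Y=Y_0U$ and $Z=Z_0V$. $\Box$

**Proof of Theorem 3.1.** First let $f\in\mathcal C_0$. Take a singular value decomposition in each summand of $\mathcal A$. This gives $X=\sum t_iu_iv_i^*$, where $t_i>0$ and the unit vectors $u_i,v_i$ belong to the same summand, of index $j(i)$. Then
$$f(|X^*|)=\sum f(t_i)u_iu_i^*,\qquad f(|X|)=\sum f(t_i)v_iv_i^*.$$
Terms with $\Phi_{j(i)}=0$ contribute nothing and will be omitted. Put $T_i=\Phi(u_iv_i^*)$, and define $A_i,B_i,\rho_i$ as follows.

- For (7), let $A_i=\Phi(u_iu_i^*)$, $B_i=\Phi(v_iv_i^*)$ and $\rho_i=r_{j(i)}$.
- For (6), let $A_i=B_i=\Phi(u_iu_i^*+v_iv_i^*)$ and $\rho_i=2r_{j(i)}$.

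In both cases, $A_i$ and $B_i$ have rank at most $\rho_i$. By (iii), they have trace at least $\rho_i$. Moreover,
$$\begin{pmatrix}A_i&T_i\\T_i^*&B_i\end{pmatrix}\ge0.$$
In the first case this is 2-positivity. In the second case the matrix equals
$$\frac14\sum_{\zeta^4=1}\begin{pmatrix}1&\zeta\\ \bar\zeta&1\end{pmatrix}\otimes\Phi\big((u_i+\zeta v_i)(u_i+\zeta v_i)^*\big).$$

Take $Y_i,Z_i,D_i$ from Lemma 5. Fix $s>0$ and put
$$W_i=\frac1{\sqrt2}\begin{pmatrix}s^{1/2}Y_i\\ s^{-1/2}Z_i\end{pmatrix},\qquad H_i=W_iW_i^*.$$
Then
$$\operatorname{rank}H_i\le\rho_i\le\frac{s+s^{-1}}2\,\rho_i\le\operatorname{Tr}H_i. \tag{8}$$

The positive matrix $\sum t_iW_iD_iW_i^*$ has upper right block $\Phi(X)/2$, and it is dominated by $H=\sum t_iH_i$. So Lemma 3 gives $\lambda_j(|\Phi(X)|)\le\lambda_j(H)$ for $j\le m$. By (8) and Lemmas 1(b) and 2(a), we have $f(H)\prec_w\sum f(t_i)H_i$. The second part of Lemma 3 now yields
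$$\|f(|\Phi(X)|)\|_{(k)}\le\frac s2\Big\|\sum f(t_i)A_i\Big\|_{(k)}+\frac1{2s}\Big\|\sum f(t_i)B_i\Big\|_{(k)}.$$

With the choices made for (6) and $s=1$, this is (6) for Ky Fan norms. Lemma 4 extends it to $f\in\mathcal C$, and (6) follows.

With the choices made for (7), put $A=\Phi(f(|X^*|))$ and $B=\Phi(f(|X|))$. Let $A^\downarrow$ and $B^\downarrow$ be the diagonal matrices of their decreasing eigenvalues. We have shown that
$$f(|\Phi(X)|)\prec_w\frac s2A^\downarrow+\frac1{2s}B^\downarrow,$$
and Lemma 4 again extends this to $f\in\mathcal C$. Hence every symmetric norm satisfies
$$\|f(|\Phi(X)|)\|\le\frac s2\|A\|+\frac1{2s}\|B\|.$$
Taking the infimum over $s$ proves (7). $\Box$

Bourin obtained estimates for block matrices with normal blocks, and for Hermitian block matrices [Bo, Corollaries 2.4 and 2.6]. Both are contained in the next result, which assumes nothing about the blocks. Smaller matrices are padded with zeros before a norm is taken.

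**Corollary 3.3.** *Let $\mathbb A=[A_{ij}]$ be a square matrix partitioned into square blocks of one size, and let $f\in\mathcal C$. For all symmetric norms,*
$$\|f(|\mathbb A|)\|^2\le\Big\|\sum_{i,j}f(|A_{ij}|)\Big\|\;\Big\|\sum_{i,j}f(|A_{ij}^*|)\Big\|.$$

**Proof.** As in Lemma 4, we may assume that $f$ is continuous. By density we may assume that $\mathbb A$ is invertible, and then, by (5), that $f(0)=0$. Apply Corollary 3.2, with identity congruences, to $\mathbb A=\sum E_{ij}\otimes A_{ij}$. We have
$$\sum_{i,j}f(|E_{ij}\otimes A_{ij}|)=\bigoplus_jC_j,\qquad C_j=\sum_if(|A_{ij}|).$$
Now $\bigoplus C_j$ is the block diagonal part of $[C_i^{1/2}C_j^{1/2}]$, whose non-zero eigenvalues are those of $\sum C_j$. Hence $\bigoplus C_j\prec_w\sum C_j$. The adjoints are treated in the same way. $\Box$

The 2-positivity assumption in (7) cannot simply be dropped, and (6) is sharp. On $\mathbb M_2$, consider
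$$\Phi(X)=X+JX^TJ,\qquad J=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
This map is positive and satisfies (ii). For $X=E_{12}$ we have $\Phi(X)=2E_{12}$ and $\Phi(|X|)=\Phi(|X^*|)=I$. With $f(t)=t$ and the operator norm, (7) fails and (6) is an equality.

## 4. Related results for von Neumann algebras

Let $\mathcal M$ be a von Neumann algebra with a faithful normal finite trace $\tau$. Denote by $\mu_s(X)$ the generalized singular numbers of Fack and Kosaki [FK], and put
$$\|X\|_{(x)}=\int_0^x\mu_s(X)\,ds.$$
The relation $\prec_w$ is defined by these norms as before. We write $\operatorname{supp}A$ for the support projection of $A\ge0$.

Theorem 1.1 was extended to this setting by Dodds and Sukochev [DS]. Our characterization extends too, with all projections in place of those of rank one.

**Theorem 4.1.** *Let $\Phi$ be a positive linear map from a von Neumann algebra $\mathcal A$ to $\mathcal M$.*

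(a) *Let $f\in\mathcal C_0$ and $g\ge0$ be continuous, with $g(0)=0$. Then $f(|\Phi(N)|)\prec_w\Phi(g(|N|))$ for all normal $N\in\mathcal A$ if and only if*
$$\tau\big(f(t\Phi(P))\big)\le g(t)\,\tau(\Phi(P))$$
*for all $t>0$ and all projections $P\in\mathcal A$.*

(b) *Let $1\le C<\infty$. Then $f(|\Phi(N)|)\prec_wC\,\Phi(f(|N|))$ for all normal $N$ and all continuous $f\in\mathcal C_0$ if and only if*
$$\tau(\operatorname{supp}\Phi(P))\le C\,\tau(\Phi(P))\qquad\text{for all projections }P\in\mathcal A. \tag{9}$$

**Corollary 4.2.** *Let $\mathcal N\subset\mathcal M$ be factors of type $\mathrm{II}_1$, and let $E:\mathcal M\to\mathcal N$ be the trace preserving conditional expectation. The least $C\le\infty$ such that*
$$f(|E(N)|)\prec_wC\,E(f(|N|))$$
*for all normal $N\in\mathcal M$ and all continuous $f\in\mathcal C_0$ is the Jones index $[\mathcal M:\mathcal N]$.*

**Proof of Theorem 4.1.** (a) Necessity follows by taking $N=tP$ and comparing traces. For sufficiency, norm continuity allows us to assume that $N$ has finite spectrum. The proof of Theorem 2.3(a) then applies in $\mathbb M_2(\mathcal M)$, with the trace $\operatorname{Tr}\otimes\tau$, once Lemmas 1(a), 2(a) and 3 are checked for a finite trace.

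We use the following standard facts [FK]. Each $\|\cdot\|_{(x)}$ is a norm, and $\mu_s(X^*X)=\mu_s(XX^*)$. For $B\ge0$ we have $\mu_s(f(B))=f(\mu_s(B))$, and $\tau(WB)\le\|B\|_{(x)}$ whenever $0\le W\le I$ and $\tau(W)=x$.

*Lemma 1(a).* Let $Q$ be a projection and let $a>0$ satisfy $aQ\le S$. Then $aQS^{-1}Q\le Q$, so the supporting line argument gives $a\,\tau(Qh(S))\le f(a)\tau(Q)$. Summing proves the lemma when $A$ has finite spectrum. A general $A\ge0$ is a norm limit, from below, of positive operators with finite spectrum.

*Lemma 2(a).* Add the summand $\varepsilon I$, with coefficient $f(\varepsilon)/\varepsilon$. This makes $S$ invertible and changes the right-hand side by $f(\varepsilon)I$, which tends to $0$ with $\varepsilon$. Given $0<x\le\tau(I)$, choose $s$ with
$$\tau\big(1_{(s,\infty)}(S)\big)\le x\le\tau\big(1_{[s,\infty)}(S)\big).$$
Define $w$ as before, so that $\tau(w(S))=x$. Then $\tau(w(S)f(S))=\|f(S)\|_{(x)}$, and the rest of the argument is unchanged.

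*Lemma 3.* The proof of the second inequality is unchanged. For the first, let $s>0$. Since $2\tilde T\le H$, the projections $1_{(s,\infty)}(2\tilde T)$ and $1_{[0,s]}(H)$ have zero meet. So the trace of the former is at most that of $1_{(s,\infty)}(H)$. This trace equals $\tau(1_{(s,\infty)}(2|T|))$, because $J\tilde TJ=-\tilde T$ and $|\tilde T|=|T^*|\oplus|T|$. Hence $2\mu_x(T)\le\mu_x(H)$ for all $x$.

(b) For necessity, take $f(t)=\min\{t,1\}$ and $N=sP$, compare traces, and let $s\to\infty$.

For sufficiency, let $A=\Phi(P)\ne0$ and $r=\tau(\operatorname{supp}A)$. The function $y\mapsto yf(t/y)$ is non-decreasing. Jensen's inequality and (9) therefore give
$$\tau(f(tA))\le r\,f\big(t\,\tau(A)/r\big)\le C\,f(t/C)\,\tau(A)\le C\,f(t)\,\tau(A).$$
Apply (a) with $g=Cf$. $\Box$

**Proof of Corollary 4.2.** Normalize $\tau(I)=1$. The choice $N=I$ shows that any admissible $C$ is at least $1$. By Theorem 4.1, we must find the least $C$ such that
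$$\tau(\operatorname{supp}E(P))\le C\,\tau(P)\qquad\text{for all projections }P\in\mathcal M. \tag{10}$$

Suppose that the index is finite. The left $\mathcal N$-module $L^2(\mathcal M)P$ has dimension $[\mathcal M:\mathcal N]\,\tau(P)$; see [Jo]. The map $YP\mapsto YE(P)^{1/2}$, for $Y\in\mathcal N$, is isometric for the $L^2$-norms. It identifies the submodule generated by $P$ with $L^2(\mathcal N)\operatorname{supp}E(P)$, whose dimension is $\tau(\operatorname{supp}E(P))$. Thus (10) holds with $C=[\mathcal M:\mathcal N]$.

Conversely, assume (10) with a finite $C$. The Cauchy–Schwarz inequality gives
$$\tau(P)^2=\tau(E(P))^2\le C\,\tau(P)\,\tau(E(P)^2).$$
For $X=\sum t_iP_i$, with $t_i\ge0$ and mutually orthogonal projections $P_i$, it follows that
$$\tau(E(X)^2)\ge\sum t_i^2\,\tau(E(P_i)^2)\ge C^{-1}\tau(X^2).$$
By approximation, this holds for all $X\ge0$. Pimsner and Popa [PP, Theorem 2.2] proved that
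$$[\mathcal M:\mathcal N]^{-1}=\inf\big\{\tau(E(X)^2)/\tau(X^2):\ X\in\mathcal M,\ X\ge0,\ X\ne0\big\}.$$
Hence $C\ge[\mathcal M:\mathcal N]$. $\Box$

In all these results, necessity was obtained from the trace norm alone. One may also ask which maps satisfy (1) for one prescribed norm, such as the operator norm. The arguments above give only a sufficient condition for that question.
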